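\documentclass[onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\EXP}{\mathbb{E}}
\newcommand{\PROB}{\mathbb{P}}
\newcommand{\IND}{\mathbb{I}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Np}{\mathbb{N}_+}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\CAP}{\mathsf{C}}
\newcommand{\bS}{\mathsf{S}}
\newcommand{\RED}{\overline{R}}

\begin{document}
\title{Blockwise Good--Turing Coding:\\ Sharp Adaptivity on Countable Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An envelope class consists of the memoryless sources on the integers whose probabilities lie below a given summable sequence. A code is adaptive over a collection of such classes if, without being told the envelope, it has a worst-case expected redundancy equivalent to the minimax redundancy of each class. For regularly varying envelopes with index in $[0,1)$, Ben-Hamou, Boucheron and Gassiat came within a factor of order $\log\log n$ of this goal. We reduce the factor to $1+o(1)$ with an explicit and efficient online code, which applies the Good--Turing rule separately on blocks of consecutive symbols. The same code handles index $1$ under a logarithmic moment condition, whereas no code handles all envelopes of index $1$. We identify the minimax redundancy of every envelope class up to $O(\log n)$. Finally, we drop regular variation: a bound on the tail of the envelope makes adaptivity possible if and only if it decays polynomially. In that case adaptation costs at most the square root of the minimax redundancy, up to a logarithmic factor, and the exponent $1/2$ is optimal.
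\end{abstract}

\section{Introduction}

A memoryless source on a countable alphabet emits a message $X_{1:n}$ made of $n$ independent symbols with a common law $P$. By the Kraft--McMillan inequality and arithmetic coding, choosing a lossless code for such messages amounts to choosing a \emph{coding distribution} $Q_n$, and the expected excess of the codeword length over the entropy is, up to rounding, the relative entropy $D(P^n,Q_n)$ \cite{CT}. We measure information in nats. If $P$ is only known to lie in a class $\cC$, the relevant quantities are the \emph{maximal redundancy} of the code and the \emph{minimax redundancy} of the class,
\[
\RED(Q_n,\cC^n)=\sup_{P\in\cC}D(P^n,Q_n),\qquad \RED(\cC^n)=\inf_{Q_n}\RED(Q_n,\cC^n).
\]
Often the class itself is unknown. A \emph{code}, that is a sequence $(Q_n)_n$, is \emph{adaptive} over a collection of classes if
\begin{equation}\label{eq:adaptive}
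\RED(Q_n,\cC^n)\le (1+o_\cC(1))\,\RED(\cC^n)\qquad\text{for every class $\cC$ in the collection.}
\end{equation}
When $1+o_\cC(1)$ has to be replaced by something larger, one speaks of adaptivity within that factor.

On an infinite alphabet no code is universal for all memoryless sources \cite{Kie,GPM}, so some restriction is needed. We work with the one proposed in \cite{BGG09}, in the form used in \cite{BBG16}.

\begin{dfn}[\textsc{envelope classes}]
An \emph{envelope} is a non-increasing function $f:\Np\to(0,1]$ with $1<\sum_jf(j)<\infty$. Its tail is $\overline F(j)=\sum_{i>j}f(i)$. The class $\cC(f)$ is the set of laws $P=(p_j)_{j\ge1}$ such that $p_j\le f(j)$ for all $j$.
\end{dfn}

Adaptivity in the sense of \eqref{eq:adaptive} has been achieved for light tails. The \textsc{ac} code is adaptive over exponential envelopes \cite{Bon11}, and more generally over envelopes with finite non-decreasing hazard rate \cite{BBG14}. For heavy tails, the \textsc{etac} code is adaptive within a factor $O(\ln n)$ \cite{BGO15}. The Pattern Censoring (\textsc{pc}) code of Ben-Hamou, Boucheron and Gassiat \cite{BBG16} lowers this factor to $O(\ln\ln n)$ and covers all regularly varying envelopes with index $\alpha\in[0,1)$. To our knowledge this is the best result available for that collection. The minimax redundancy itself was determined up to constant factors for $\alpha>0$ in \cite{AJOS,BBG16}. Sharp constants for Zipf sources were obtained recently in \cite{FFUS}, but for a different problem: there the alphabet is finite and arbitrarily relabelled, and the leading term is the cost of naming the symbols that occur.

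This paper makes three contributions.
\begin{enumerate}[i)]
\item We show that the minimax redundancy of any envelope class is a sum of Poisson channel capacities, up to an error $O(\ln n)$. This gives the exact constants for $\alpha\in(0,1]$.
\item We construct the \emph{Blockwise Good--Turing} (\textsc{bgt}) code and prove that it satisfies \eqref{eq:adaptive} for all the envelopes covered by the \textsc{pc} code, for all envelopes of index $1$ with finite entropy, and for many irregular envelopes. Like the \textsc{pc} code, it is online and its data structures are updated in logarithmic time. This is our main result.
\item We find which tail conditions allow adaptivity in the absence of any regularity, and the exponent of the additive price to be paid.
\end{enumerate}

Section~\ref{sec:notation} fixes notation and Section~\ref{sec:main} states the results. Section~\ref{sec:minimax} deals with minimax redundancy. The \textsc{bgt} code is defined in Section~\ref{sec:code} and analyzed in Section~\ref{sec:analysis}. Section~\ref{sec:proofs} contains the remaining proofs, and two appendices recall standard tools.

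\section{Background and notation}\label{sec:notation}

The letter $\kappa$ denotes a positive absolute constant, whose value may change at each occurrence. We write $h$ for the binary entropy function, $(\frac12)_r=\prod_{i=0}^{r-1}(i+\frac12)$, and $w_k=1/(k(k+1))$, so that $\sum_{k\ge1}w_k=1$. The conventions $0\ln0=0$ and $0^0=1$ are in force. Sub-probabilities may serve as coding distributions, since completing them can only decrease redundancy.

\subsection{Occupancy counts}

Let $N_t^j$ be the number of occurrences of $j$ in $X_{1:t}$. For a finite set $B$ of symbols and $r\ge0$, let
\[
N_t^B=\sum_{j\in B}N_t^j,\qquad K^B_{t,r}=\big|\{j\in B: N_t^j=r\}\big| .
\]
The sequence $(K^B_{t,r})_{r\ge0}$ is the \emph{profile} of $B$. It includes the number $K_{t,0}^B$ of unseen symbols.

\subsection{Regularly varying envelopes}

Following Karlin \cite{Kar}, we describe an envelope through its counting function $\vec\nu_f(x)=|\{j: f(j)\ge x\}|$. The envelope is \emph{regularly varying with index $\alpha\in[0,1]$} if $\vec\nu_f(1/\cdot)\in\RV_\alpha$ (see Appendix~\ref{app:rv}). Geometric envelopes have index $0$, power laws $f(j)\sim cj^{-1/\alpha}$ have index $\alpha$, and $f(j)\sim c/(j\ln^\beta j)$ with $\beta>1$ has index $1$. In \cite{BBG16} finitely many values of $f$ are modified before counting. This changes $\vec\nu_f$ by a bounded amount and leads to the same classes.

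\subsection{The peak-limited Poisson channel}

Let $\pi_\mu(r)=\ee^{-\mu}\mu^r/r!$. Define $\CAP(\lambda)$ as the supremum of the mutual information $I(\mu;Y)$, where $\mu$ is a random variable with values in $[0,\lambda]$ and $Y$ has law $\pi_\mu$ given $\mu$. We use three known facts. The supremum is attained (\cite{Sha}; see also \cite[Theorem 1.1]{FZGCW}). By the redundancy--capacity theorem \cite{Hau}, there is a law $W_\lambda$ on $\N$ such that
\begin{equation}\label{eq:center}
D(\pi_\mu,W_\lambda)\le\CAP(\lambda)\qquad\text{for all }\mu\in[0,\lambda].
\end{equation}
Finally, $\CAP(\lambda)=\frac12\ln\lambda+O(1)$ as $\lambda\to\infty$ (\cite{LM}; explicit upper and lower bounds are also given in \cite{AJOS} and \cite{BBG16} respectively).

\section{Main results}\label{sec:main}

Our benchmark is
\[
\bS_f(n)=\sum_{j\ge1}\CAP\big(nf(j)\big).
\]
Each term is equivalent to $\frac12\ln n$, so $\bS_f(n)/\ln n\to\infty$. Terms of order $\ln n$ are therefore always negligible.

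\begin{thm}\label{thm:minimax}
For every envelope $f$,
\[
\RED(\cC(f)^n)=\bS_f(n)+O_f(\ln n).
\]
\end{thm}

Splitting an envelope class into Poisson classes is an idea of Acharya, Jafarpour, Orlitsky and Suresh \cite{AJOS}, who applied it to worst-case regret. It was carried over to expected redundancy in \cite{BBG16}, where length $n$ is compared with Poisson lengths of mean $n\pm n^{2/3}$. Theorem~\ref{thm:minimax} adds a direct comparison with logarithmic error, which our second-order results require. Under regular variation the sum can be evaluated.

\begin{thm}\label{thm:constants}
Let $f$ be regularly varying with index $\alpha$. If $0<\alpha<1$, then
\[
\RED(\cC(f)^n)\sim\Big(\alpha\int_0^\infty\frac{\CAP(\lambda)}{\lambda^{1+\alpha}}\,\dd\lambda\Big)\,\vec\nu_f(1/n).
\]
If $\alpha=1$, then $\RED(\cC(f)^n)\sim T_f(n)/\ee$, where $T_f(n)=n\sum_{j:f(j)<1/n}f(j)$.
\end{thm}

For $\alpha=0$ the equivalent $\int_1^n\vec\nu_f(1/t)/(2t)\,\dd t$ was found in \cite{BBG16}.\footnote{That paper also quotes a lower bound equal, in bits and up to an additive constant, to the expected number of distinct symbols under the envelope distribution. For $\alpha=1$ this number is equivalent to $T_f(n)$, while Theorem~\ref{thm:constants} gives about $0.53\,T_f(n)$ bits. The quoted bound should thus be read with a multiplicative constant. The orders of magnitude in \cite{BBG16} are unaffected, and we do not use that bound.}

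When $0<\alpha<1$, the constant involves the capacity at every scale. An adaptive code must therefore be asymptotically optimal on the symbols whose expected count is of order one: it cannot afford to lose a fixed fraction of a bit on each of them. This is why we do not sort symbols into rare and frequent ones, as censoring codes do. The \textsc{bgt} code instead learns the distribution of the counts from neighbouring symbols. It never computes a capacity, and it estimates neither the envelope nor its index.

\begin{thm}\label{thm:main}
Let $(Q_n)_n$ be the \textsc{bgt} code. For every envelope $f$,
\begin{equation}\label{eq:oracle}
\RED(Q_n,\cC(f)^n)\le(1+o_f(1))\,\RED(\cC(f)^n)+\kappa\rho_f(n),\qquad
\rho_f(n)=\inf_{J\ge3}\Big\{(\ln J)^8+n\sum_{j>J}f(j)\ln\ln j\Big\}.
\end{equation}
Moreover
\[
\lim_{n\to\infty}\frac{\RED(Q_n,\cC(f)^n)}{\RED(\cC(f)^n)}=1
\]
in each of the following cases:
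\begin{enumerate}[i)]
\item $f$ is regularly varying with index $\alpha\in[0,1)$;
\item $f$ is regularly varying with index $1$ and $\sum_jf(j)(\ln j)^\delta<\infty$ for some $\delta>0$;
\item $\overline F(j)=O(j^{-\delta})$ for some $\delta>0$, and $\RED(\cC(f)^n)/(\ln n)^8\to\infty$.
\end{enumerate}
\end{thm}

Case i) is the setting in which \cite{BBG16} bounds the corresponding ratio by $O_f(\ln\ln n)$. Case ii) contains all envelopes of index $1$ with finite entropy, since $f(j)=O(1/j)$. Case iii) contains every envelope lying between two summable power laws, however irregular.

One may ask how large the collection can be made if computation is disregarded. The next two theorems answer this for collections defined by a tail bound.

\begin{thm}\label{thm:poly}
There is a probability measure on $\Np^{\Np}$ whose marginals $(Q^*_n)_n$ satisfy
\[
\RED(Q_n^*,\cC(f)^n)\le\RED(\cC(f)^n)+O_f\Big(\sqrt{\RED(\cC(f)^n)\,\ln n}\Big)
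\]
for every envelope such that $\overline F(j)=O(j^{-\delta})$ for some $\delta>0$. In particular $(Q_n^*)_n$ is adaptive over all these envelopes.
\end{thm}

\begin{thm}\label{thm:limits}
Let $(Q_n)_n$ be any code.
\begin{enumerate}[i)]
\item There is a regularly varying envelope $f$ with index $1$ such that $\RED(Q_n,\cC(f)^n)=\infty$ for all $n$.
\item Let $G:\Np\to(0,\infty)$ be non-increasing, and suppose that $G(j)=O(j^{-\delta})$ holds for no $\delta>0$. There is an envelope with $\overline F(j)\le G(j)$ for all $j\ge2$ and
\[
\limsup_{n\to\infty}\frac{\RED(Q_n,\cC(f)^n)}{\RED(\cC(f)^n)}=\infty .
\]
\item There is an envelope with $f(j)=O(j^{-2})$ such that, for all $\gamma\in(0,1/2)$,
\[
\limsup_{n\to\infty}\frac{\RED(Q_n,\cC(f)^n)-\RED(\cC(f)^n)}{\RED(\cC(f)^n)^\gamma}=\infty .
\]
\end{enumerate}
\end{thm}

By i), some extra condition is necessary in case ii) of Theorem~\ref{thm:main}. By ii) and Theorem~\ref{thm:poly}, the collection $\{\cC(f):\overline F=O(G)\}$ admits an adaptive code if $G$ decays polynomially, and otherwise admits no code that is adaptive even within a constant factor depending on $f$. By iii), the exponent $1/2$ in Theorem~\ref{thm:poly} cannot be lowered.

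The code of Theorem~\ref{thm:poly} is a large mixture, and we make no claim about its complexity. We also leave open the optimal second-order term for the smaller collection of regularly varying envelopes.

\section{Minimax redundancy of envelope classes}\label{sec:minimax}

\subsection{Properties of the capacity function}

\begin{lem}\label{lem:cap}
\begin{enumerate}[i)]
\item $\CAP$ is non-decreasing and continuous, and $\CAP(a\lambda)\le a\CAP(\lambda)$ for $a\ge1$.
\item $\CAP(\lambda)\le\lambda/\ee$ for all $\lambda$, and $\CAP(\lambda)\sim\lambda/\ee$ as $\lambda\to0$.
\item $|\CAP(\lambda)-\frac12\ln(1+\lambda)|\le\kappa$ and $\ln(1+\lambda)\le\kappa\CAP(\lambda)$ for all $\lambda$.
\end{enumerate}
\end{lem}

The constant $1/\ee$ is the classical capacity of the continuous-time Poisson channel \cite{Wyn}.

\subsection{From Poisson counts to fixed-length messages}

Fix $n$ and $P$, and put $\mu_j=np_j$. Since $n!\le\ee n\,(n/\ee)^n$ and $\sum_j\mu_j=\sum_jN_n^j=n$,
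\begin{equation}\label{eq:stirling}
\ln\big(n!\,P^n(X_{1:n})\big)\le\ln(\ee n)+\sum_{j\ge1}\big(N_n^j\ln\mu_j-\mu_j\big).
\end{equation}
The likelihood thus has a Poisson form, but the counts are binomial. The next lemma shows that \eqref{eq:center} survives this mismatch.

\begin{lem}\label{lem:binomial}
Let $N$ be binomial with parameters $n$ and $p\le1/2$. Let $\lambda>0$ satisfy $np\le\lambda\le n$, and set $\varphi=\ln\big(\pi_{np}(N)/W_\lambda(N)\big)$. Then
\[
\EXP\varphi\le\CAP(\lambda)+\kappa p\ln(\ee n),\qquad \EXP\,\ee^{-\varphi}\le2,\qquad\EXP\max(-\varphi,0)\le4\lambda .
\]
\end{lem}

The error term is proportional to $p$, so it can be summed over the whole alphabet. Coding the counts independently, as in \cite{AJOS,YB}, then gives the following bound.

\begin{prop}\label{prop:upper}
Let $g:\Np\to(0,1]$ be summable, not necessarily monotone. For each $n$ there is a coding distribution $Q_{n,g}$ such that every law $P$ dominated by $g$ satisfies
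\[
D(P^n,Q_{n,g})\le\bS_g(n)+\big(\kappa+|\{j:g(j)>1/2\}|\big)\ln(\ee n).
\]
\end{prop}

For lower bounds, passing to Poisson counts costs nothing.

\begin{prop}\label{prop:lower}
Let $\theta_1,\dots,\theta_m$ be independent, and let $P$ be a random law on a fixed finite set, determined by $\theta=(\theta_1,\dots,\theta_m)$. Given $\theta$, let $Y=(Y_j)_j$ have independent coordinates with laws $\pi_{np_j}$. For every $Q_n$,
\[
\EXP\, D(P^n,Q_n)\ge\sum_{l=1}^mI(\theta_l;Y).
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:minimax}]
The upper bound is Proposition~\ref{prop:upper} with $g=f$. For the lower bound, choose $\ell$ with $\sum_{j\le\ell}f(j)\ge1$ and $\overline F(\ell)\le1$, and let $J>\ell$. For $\ell<j\le J$, draw the numbers $np_j\in[0,nf(j)]$ independently from capacity-achieving laws. Put $p_j=0$ for $j>J$, and spread the remaining mass on $\{1,\dots,\ell\}$ proportionally to $f$. Then $P\in\cC(f)$, and Proposition~\ref{prop:lower} gives $\RED(\cC(f)^n)\ge\sum_{\ell<j\le J}\CAP(nf(j))$. Letting $J\to\infty$, we get $\RED(\cC(f)^n)\ge\bS_f(n)-\ell\,\CAP(n)$.
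\end{proof}

\section{The Blockwise Good--Turing code}\label{sec:code}

Cut $\Np$ into consecutive intervals $B_1=\{1,2\}$, $B_2=\{3,4,5\},\dots$, called \emph{blocks}. Block $B_k$ has size $b_k$ and threshold $m_k$, where
\[
b_k=\big\lceil2^{\sqrt k}\,\big\rceil,\qquad m_k=k+1 .
\]
If $k(j)$ denotes the index of the block containing $j$, then
\begin{equation}\label{eq:blocks}
\frac{b_{k+1}}{b_k}\to1,\qquad b_{k+1}\le2b_k,\qquad\frac{m_k^2}{b_k}\to0,\qquad b_k\le2^k\le m_k!,\qquad k(j)\le1+(\log_2j)^2 .
\end{equation}
The last inequality holds because $j>b_{k(j)-1}$ when $k(j)\ge2$.

After $t$ symbols have been read, block $B_k$ is \emph{empty} if $N_t^{B_k}=0$, \emph{saturated} if $N_t^j\ge m_k$ for some $j\in B_k$, and \emph{active} otherwise. A symbol $j\in B_k$ with count $r=N_t^j$ receives the weight
\begin{equation}\label{eq:weights}
v_t(j)=\begin{cases}
w_k/b_k&\text{if $B_k$ is empty,}\\[3pt]
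(r+1)\big(K^{B_k}_{t,r+1}+1\big)\big/K^{B_k}_{t,r}&\text{if $B_k$ is active,}\\[3pt]
r+\frac12&\text{if $B_k$ is saturated.}
\end{cases}
\end{equation}
The \textsc{bgt} code feeds an arithmetic coder with the normalized weights:
\[
Q_n(x_{1:n})=\prod_{t=0}^{n-1}\frac{v_t(x_{t+1})}{Z_t},\qquad Z_t=\sum_{j\ge1}v_t(j).
\]
For instance, the three symbols of the message $3,5,3$ have weights $1/18$, $1$ and $1$ when they arrive. A further $3$ would saturate $B_2$.

The ingredients are classical. The second line of \eqref{eq:weights} is the rule of Good and Turing \cite{Good} and Robbins \cite{Rob}, with one added to the numerator. Orlitsky, Santhanam and Zhang \cite{OSZ03,OSZ04} used rules of this kind for pattern coding, and exploited the fact that their products telescope. The third line is the Krichevsky--Trofimov rule \cite{KT}. Reserving the Good--Turing rule for small counts is customary in distribution estimation \cite{OS15}, and fixed partitions into growing intervals go back to Birg\'e's work on monotone densities \cite{Bir}. Our point is that this combination attains the minimax constant.

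The weights do not depend on $n$, so encoding and decoding are online. To obtain a prefix code on messages of all lengths, encode after the $t$th symbol a stop flag of probability $1/(t+1)$. This adds $\ln(n(n+1))$ to the length, which does not affect Theorem~\ref{thm:main}.

To implement the code, encode the block of the incoming symbol first. Store the non-empty blocks in a balanced search tree, with partial sums of the differences between their total weights and the $w_k$. As $\sum_{i\le k}w_i=k/(k+1)$, the tree provides $Z_t$ and all cumulative block weights. In an empty block the symbol is uniform. In an active block, encode its count $r$, which has weight $(r+1)(K^{B_k}_{t,r+1}+1)$ if $K^{B_k}_{t,r}>0$, and then its rank among the symbols with that count, which is uniform. In a saturated block, cumulative weights are cumulative counts plus a linear term. Each of these queries is answered by a search tree built on the symbols already seen or on their counts, and a step modifies a bounded number of entries. Processing $x_t=j$ therefore takes $O(\ln(\ee t))$ arithmetic operations, after a scan of $k(j)\le1+(\log_2j)^2$ block boundaries. The number of stored entries is proportional to the number of distinct symbols seen.

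\section{Redundancy of the Blockwise Good--Turing code}\label{sec:analysis}

We first bound the log-likelihood ratio, message by message, by a sum over blocks. Taking expectations gives a non-asymptotic bound, and the monotonicity of the envelope is used only at the end.

Fix $n$ and $P$, and let $\mu_j=np_j$. Let $\tau_k$ be the minimum of $n$ and of the first time at which $B_k$ is saturated. Define
\[
H_k=\IND_{\{N_n^{B_k}>0\}}\ln\frac1{w_k}+\sum_{t=0}^{n-1}\frac{\min(3N_t^{B_k},m_k^2)}{t+1},\qquad
\Gamma_k=\frac n{\tau_k}\Big(1+\frac{N^{B_k}_{\tau_k}}{b_k}\Big)\ge1 .
\]
The variable $H_k$ accounts for discovering the block and learning its profile.

\begin{lem}\label{lem:pathwise}
There are random variables $L_k$ such that, almost surely,
\[
\ln\frac{P^n(X_{1:n})}{Q_n(X_{1:n})}\le\ln(\ee n)+\sum_{k\ge1}(L_k+H_k),
\]
and
\begin{enumerate}[i)]
\item on $\{\tau_k=n\}$, $L_k\le\sum_{j\in B_k}\ln\big(\pi_{\mu_j}(N_n^j)/W(N_n^j)\big)$ for every law $W$ on $\N$;
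\item in all cases, $L_k\le b_k+\frac{b_k}2\ln\Gamma_k$.
\end{enumerate}
\end{lem}

Property i) is what makes the code sharp. Before saturation, it competes with all distributions of counts at once, and in particular with the unknown optimal one $W_\lambda$. Property ii) loses a constant per symbol. This loss will matter only on blocks where the capacity is large.

\begin{proof}[Proof of Lemma~\ref{lem:pathwise}]
We start with the normalizing constants. The empty blocks have total weight at most $1$, and a saturated block $B_k$ has weight $N_t^{B_k}+b_k/2$. An active block with profile $(K_r)_r$ has weight
\[
\sum_{r:K_r>0}(r+1)(K_{r+1}+1)\le N_t^{B_k}+\sum_{r:K_r>0}(r+1)\le N_t^{B_k}+\min(3N_t^{B_k},m_k^2).
\]
Indeed the middle sum is at most $1+2N_t^{B_k}$, and it only involves indices $r<m_k$. Hence $Z_t\le t+1+\sum_ke_k(t)$, where $e_k(t)=\min(3N_t^{B_k},m_k^2)$ for $t<\tau_k$ and $e_k(t)=b_k/2$ for $\tau_k\le t<n$. From $\ln(1+x)\le x$ we get
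\begin{equation}\label{eq:normalizer}
\sum_{t=0}^{n-1}\ln Z_t\le\ln n!+\sum_k\Big(\sum_{t=0}^{n-1}\frac{\min(3N_t^{B_k},m_k^2)}{t+1}+\frac{b_k}2\ln\frac n{\tau_k}\Big).
\end{equation}

Now fix $k$ and drop it from $B_k,b_k,\tau_k$. Let
\[
\Phi_t=\frac{\prod_{r\ge0}K^B_{t,r}!}{b!}\prod_{j\in B}N_t^j! ,\qquad\text{so that }\Phi_0=1.
\]
When a symbol of $B$ with count $r$ arrives, $\Phi_t$ is multiplied by $(r+1)(K^B_{t,r+1}+1)/K^B_{t,r}$. This is the weight of the symbol if the block is active, and its weight divided by $w_k$ if the block is empty. Write $A_j=N^j_\tau$ and $N_j=N_n^j$. The product of the weights of all arrivals in $B$ is then
\[
\Pi_k=\Phi_\tau\prod_{j\in B}\frac{(\frac12)_{N_j}}{(\frac12)_{A_j}},
\]
multiplied by $w_k$ if $N_n^B>0$. In view of \eqref{eq:stirling} and \eqref{eq:normalizer}, the announced decomposition holds with
\[
L_k=\sum_{j\in B}(N_j\ln\mu_j-\mu_j)-\ln\Pi_k+\frac b2\ln\frac n\tau .
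\]

A multinomial probability is at most $1$. Thus $\prod_rK^B_{\tau,r}!/b!\ge\prod_rW(r)^{K^B_{\tau,r}}$ for every law $W$ on $\N$, that is,
\begin{equation}\label{eq:compete}
\Phi_\tau\ge\prod_{j\in B}A_j!\,W(A_j).
\end{equation}
If $\tau=n$, then $A_j=N_j$ and i) follows.

Inequality \eqref{eq:compete} holds for each message, so $W$ may depend on the message. To prove ii), let $A=\sum_{j\in B}A_j$ and $z=A/(A+b)$, and take the negative binomial law $W(r)=(1-z)^{1/2}z^r(\frac12)_r/r!$. As $z^A\ge\ee^{-b}$, we obtain
\[
\Pi_k\ge\ee^{-b}\Big(1+\frac Ab\Big)^{-b/2}\prod_{j\in B}(\tfrac12)_{N_j}.
\]
By concavity of the logarithm, $\ln(\frac12)_N\ge\int_0^N\ln x\,\dd x=N\ln N-N\ge N\ln\mu-\mu$ for every $\mu\ge0$. This gives ii).
\end{proof}

\begin{lem}\label{lem:moments}
If $\lambda>0$ and $\mu_j\le\lambda$ for all $j\in B_k$, then
\[
\EXP\ln\Gamma_k\le\ln(1+\lambda)+\kappa,\qquad
\EXP H_k\le\kappa m_k^2\CAP(\lambda)+\kappa\min\big(k^3,\,b_k\lambda\ln(k+1)\big).
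\]
\end{lem}

\begin{prop}\label{prop:free}
Let $(\lambda_k)_k$ be numbers in $(0,n]$ with $\sum_kb_k\lambda_k<\infty$ and $np_j\le\lambda_k$ for $j\in B_k$. Call $k$ \emph{heavy} if $\lambda_k>\min(m_k/11,n/2)$. The \textsc{bgt} code satisfies
\[
D(P^n,Q_n)\le\sum_k(b_k+\kappa m_k^2)\CAP(\lambda_k)+\kappa\sum_{k\text{ heavy}}b_k+\kappa\sum_k\min\big(k^3,\,b_k\lambda_k\ln(k+1)\big)+\kappa\ln(\ee n).
\]
\end{prop}

\begin{proof}
We bound each $L_k$ by a variable $U_k$. If $k$ is heavy, take $U_k=b_k+\frac{b_k}2\ln\Gamma_k$. Lemma~\ref{lem:moments} and Lemma~\ref{lem:cap}~iii) give $\EXP U_k\le b_k\CAP(\lambda_k)+\kappa b_k$.

Suppose that $k$ is not heavy. Then $p_j\le1/2$ on $B_k$. Let $E=\{\tau_k<n\}$ and $\eta=\PROB(E)$. A union bound gives, for every $t$,
\begin{equation}\label{eq:saturation}
\PROB(B_k\text{ is saturated at time }t)\le b_k\frac{(t\lambda_k/n)^{m_k}}{m_k!}.
\end{equation}
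Since $11>4\ee$, it follows that $\eta\le b_k(\ee\lambda_k/m_k)^{m_k}\le b_k4^{-m_k}\le2^{-m_k}$. Let $\varphi_j=\ln\big(\pi_{\mu_j}(N_n^j)/W_{\lambda_k}(N_n^j)\big)$. We always have $\Gamma_k\le n(1+m_k)$, so by Lemma~\ref{lem:pathwise} we may take
\[
U_k=\IND_{E^c}\sum_{j\in B_k}\varphi_j+\IND_E\,b_k\ln\big(\ee n(1+m_k)\big).
\]
By Jensen's inequality conditionally on $E$ and Lemma~\ref{lem:binomial},
\[
\EXP[-\varphi_j\IND_E]\le\eta\ln(2/\eta)\le(m_k+1)2^{-m_k}.
\]
Writing $\IND_{E^c}\varphi_j=\varphi_j-\varphi_j\IND_E$ and using Lemma~\ref{lem:binomial} again,
\[
\EXP U_k\le b_k\CAP(\lambda_k)+\kappa\big(P(B_k)+b_km_k2^{-m_k}\big)\ln(\ee n).
\]
The last terms add up to at most $\kappa\ln(\ee n)$.

The negative part of $U_k$ has expectation at most $4b_k\lambda_k$, which is summable, and $H_k\ge0$. We may thus take expectations term by term in $\sum_k(U_k+H_k)$. Lemmas~\ref{lem:pathwise} and~\ref{lem:moments} complete the proof.
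\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\lambda_k=nf(\min B_k)$. As $f$ is non-increasing,
\begin{equation}\label{eq:shift}
\lambda_k\le nf(j)\qquad\text{for all }k\ge2\text{ and }j\in B_{k-1}.
\end{equation}
Together with $b_k\le2b_{k-1}$, this shows that $\sum_kb_k\lambda_k<\infty$. So Proposition~\ref{prop:free} applies to every $P\in\cC(f)$, and its right-hand side does not depend on $P$.

Fix $\varepsilon>0$, and let $\kappa$ be the constant in that proposition. By \eqref{eq:blocks}, there is $k_0\ge1$ such that for $k>k_0$,
\[
b_k\le(1+\varepsilon)b_{k-1},\qquad\kappa m_k^2\le\varepsilon b_k,\qquad\kappa\le\varepsilon\CAP(m_k/11).
\]
Let $n$ be so large that $\kappa\le\varepsilon\CAP(n/2)$. By \eqref{eq:shift}, an index $k>k_0$ contributes to the first two sums at most
\[
(1+2\varepsilon)\,b_k\CAP(\lambda_k)\le(1+2\varepsilon)(1+\varepsilon)\sum_{j\in B_{k-1}}\CAP(nf(j)).
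\]
The indices $k\le k_0$ contribute $O_\varepsilon(\ln n)=o(\bS_f(n))$. As $\varepsilon$ is arbitrary, the first two sums total at most $(1+o_f(1))\bS_f(n)$.

For the third sum, fix an integer $J\ge3$. By \eqref{eq:blocks}, $\sum_{k\le k(J)+1}k^3\le\kappa(\ln J)^8$. If $k\ge k(J)+2$, then $B_{k-1}\subset(J,\infty)$, and \eqref{eq:blocks} and \eqref{eq:shift} give
\[
b_k\lambda_k\ln(k+1)\le2n\sum_{j\in B_{k-1}}f(j)\ln\big(3+(\log_2j)^2\big)\le\kappa n\sum_{j\in B_{k-1}}f(j)\ln\ln j .
\]
The third sum is therefore at most $\kappa\rho_f(n)$, and \eqref{eq:oracle} follows from Theorem~\ref{thm:minimax}.

It remains to check that $\rho_f(n)=o(\bS_f(n))$ in the three cases. Let $K=\vec\nu_f(1/n)$. Then $K\to\infty$ and $\bS_f(n)\ge\CAP(1)K$.

In case i), fix $\beta\in(\alpha,1)$. For $j>K$ we have $f(j)<1/n$. So for large $n$, Potter's bound \eqref{eq:potter} gives $j\le\vec\nu_f(f(j))\le2K(nf(j))^{-\beta}$, that is, $nf(j)\le(2K/j)^{1/\beta}$. Take $J=K^a$, where the integer $a$ is large enough in terms of $\beta$. Then $n\sum_{j>J}f(j)\ln\ln j=O(1)$, and $\rho_f(n)=O((\ln K)^8)=o(K)$.

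In case ii), $\sum_{j>J}f(j)\ln\ln j=O((\ln J)^{-\delta/2})$. The choice $J=\lceil\exp(n^{1/9})\rceil$ gives $\rho_f(n)=O(n^{8/9}+n^{1-\delta/18})$, whereas $K=n^{1-o(1)}$.

In case iii), $f(2j)\le\overline F(j)/j$ shows that $f(j)=O(j^{-1-\delta})$. Taking for $J$ a large power of $n$ gives $\rho_f(n)=O((\ln n)^8)$.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proofs of Section~\ref{sec:minimax}}

\begin{proof}[Proof of Lemma~\ref{lem:cap}]
i) Monotonicity is clear. Let $k\ge l\ge1$ be integers, let $u$ be random in $[0,\lambda/l]$, and given $u$ let $Y_1,Y_2,\dots$ be independent with law $\pi_u$. Partial sums are sufficient statistics, so Lemma~\ref{lem:info}~iii) gives
\[
I(u;Y_1+\dots+Y_k)\le\tfrac kl\,I(u;Y_1+\dots+Y_l)\le\tfrac kl\,\CAP(\lambda).
\]
Hence $\CAP(a\lambda)\le a\CAP(\lambda)$ for rational $a\ge1$, and by monotonicity for real $a\ge1$. Continuity on $(0,\infty)$ follows, and continuity at $0$ follows from ii).

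ii) For $\mu\le\lambda$ we have $D(\pi_\mu,\pi_{\lambda/\ee})=\mu\ln(\mu/\lambda)+\lambda/\ee\le\lambda/\ee$, and Lemma~\ref{lem:info}~i) gives the upper bound. Conversely, let $\mu=\lambda$ with probability $1/\ee$ and $\mu=0$ otherwise. With $x=1-\ee^{-\lambda}$, we get $I(\mu;\IND_{\{Y>0\}})=h(x/\ee)-h(x)/\ee=x/\ee+O(x^2)$.

iii) Combine monotonicity, ii) and $\CAP(\lambda)=\frac12\ln\lambda+O(1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:binomial}]
Write $\mu=np$, $\pi=\pi_\mu$, $W=W_\lambda$, and let $\beta$ be the law of $N$. By \eqref{eq:center}, $W$ has full support and $1-W(0)\le-\ln W(0)\le\CAP(\lambda)\le\lambda$. This settles the case $p=0$, so assume $p>0$.

We first recall why $(1-p)\beta\le\pi$, a known inequality (see \cite{DW}). The function $\psi(x)=\ln\frac{1-x/n}{1-p}$ is decreasing and vanishes at $\mu$. For $r\le n$,
\[
\ln\frac{\beta(r)}{\pi(r)}=n\big(p+\ln(1-p)\big)+\sum_{i=0}^{r-1}\psi(i)\le n\big(p+\ln(1-p)\big)+\psi(0)+\int_0^\mu\psi(x)\,\dd x=-\ln(1-p).
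\]
In particular $\beta\le2\pi$. Hence $\EXP\ee^{-\varphi}\le2$, and
\[
\EXP\max(-\varphi,0)\le\EXP(\ee^{-\varphi}-1)_+\le2\sum_r\big(W(r)-\pi(r)\big)_+\le2\big(1-\pi(0)+1-W(0)\big)\le4\lambda .
\]

Next, write $\pi=(1-p)\beta+p\sigma$. Then $\sigma$ is a law on $\N$ with mean $\mu$, and $\sigma\le\pi/p$. We claim that $D(\sigma,\pi)\le\ln(\ee n)$. If $\mu\ge1$, then $D(\sigma,\pi)\le\ln(1/p)\le\ln n$. If $\mu<1$, the term $r=0$ of the divergence is at most $\mu$, and $1-\sigma(0)\le\mu$, so $D(\sigma,\pi)\le\mu+\mu\ln(n/\mu)\le1+\ln n$. This proves the claim. Therefore
\[
\CAP(\lambda)\ge D(\pi,W)=(1-p)\EXP\varphi+p\big(D(\sigma,W)-D(\sigma,\pi)\big)\ge(1-p)\EXP\varphi-p\ln(\ee n).
\]
We conclude with $1/(1-p)\le1+2p$ and $\CAP(\lambda)\le\kappa\ln(\ee n)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $W^j=W_{ng(j)}$ if $g(j)\le1/2$, and let $W^j$ be uniform on $\{0,\dots,n\}$ otherwise. Put
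\[
Q_{n,g}(x_{1:n})=\frac1{n!}\prod_{j\ge1}N_n^j!\,W^j(N_n^j).
\]
This is a sub-probability, because $n!/\prod_jN_n^j!$ messages share the counts $(N_n^j)_j$. By \eqref{eq:stirling},
\[
\ln\frac{P^n(X_{1:n})}{Q_{n,g}(X_{1:n})}\le\ln(\ee n)+\sum_j\ln\frac{\pi_{\mu_j}(N_n^j)}{W^j(N_n^j)} .
\]
A term with $g(j)>1/2$ is at most $\ln(n+1)$. By Lemma~\ref{lem:binomial}, each other term has expectation at most $\CAP(ng(j))+\kappa p_j\ln(\ee n)$, and their negative parts have summable expectations. Summing gives the result.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $\iota(t)=I(\theta;X_{1:t})$, and let $M$ be an independent Poisson variable with mean $n$. Given $\theta$, the counts of $X_{1:M}$ are distributed as $Y$. By Lemma~\ref{lem:info}, Jensen's inequality and data processing,
\[
\EXP D(P^n,Q_n)\ge\iota(n)\ge\EXP\,\iota(M)=I(\theta;M,X_{1:M})\ge I(\theta;Y)\ge\sum_lI(\theta_l;Y).\qedhere
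\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:constants}}

By Theorem~\ref{thm:minimax} it suffices to evaluate $\bS_f(n)$. Let $V=\vec\nu_f(1/\cdot)$. Fubini's theorem gives
\[
\bS_f(n)=\int_0^\infty V(n/\lambda)\,\dd\CAP(\lambda),\qquad
\int_0^\infty\lambda^{-\beta}\,\dd\CAP(\lambda)=\beta\int_0^\infty\frac{\CAP(\lambda)}{\lambda^{1+\beta}}\,\dd\lambda .
\]
By Lemma~\ref{lem:cap}, the last integral is finite for $0<\beta<1$. Fix $\delta\in(0,\alpha)$ and let $t_0$ be as in \eqref{eq:potter}. For $n\ge t_0$ and $\lambda>0$,
\begin{equation}\label{eq:domination}
V(n/\lambda)\le2t_0V(n)\max\big(\lambda^{-\alpha-\delta},\lambda^{-\alpha+\delta}\big).
\end{equation}
For $\lambda\le n/t_0$ this is \eqref{eq:potter}. For $n/t_0<\lambda\le n$ it follows from $V(n/\lambda)\le V(t_0)\le2V(n)(t_0/n)^{\alpha-\delta}$. For $\lambda>n$ the left-hand side vanishes. If $\alpha<1$, choose also $\delta<1-\alpha$. Since $V(n/\lambda)/V(n)\to\lambda^{-\alpha}$, dominated convergence gives the first assertion.

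Let $\alpha=1$. For every fixed $l$,
\[
T_f(n)\ge\sum_{i=0}^{l-1}2^{-i-1}\big(V(2^{i+1}n)-V(2^in)\big)\sim\frac l2V(n),
\]
so $V(n)=o(T_f(n))$. Fix $\varepsilon\in(0,1)$. The symbols with $nf(j)\ge\varepsilon$ contribute at most $V(n/\varepsilon)$ to $T_f(n)$. They contribute $\CAP(\varepsilon)V(n/\varepsilon)+\int_\varepsilon^\infty V(n/\lambda)\,\dd\CAP(\lambda)$ to $\bS_f(n)$. By \eqref{eq:domination}, both contributions are $O_\varepsilon(V(n))$. For the other symbols, $\CAP(nf(j))/(nf(j))$ is uniformly close to $1/\ee$ when $\varepsilon$ is small. Hence $\bS_f(n)\sim T_f(n)/\ee$.\qed

\subsection{Proofs of Section~\ref{sec:analysis}}

\begin{proof}[Proof of Lemma~\ref{lem:moments}]
Drop the index $k$ from $B_k,b_k,m_k,\tau_k$, and let $x\ge1$. If $n/\tau\ge x(1+\lambda)$, then $\tau<n$, so the block is saturated at time $\lfloor n/(x(1+\lambda))\rfloor$. The union bound \eqref{eq:saturation} holds for any block, and $b\le m!$. Hence
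\[
\PROB\big(n/\tau\ge x(1+\lambda)\big)\le b\,x^{-m}/m!\le1/x .
\]
The empirical means $N_t^B/t$ form a non-negative reverse martingale with expectation $P(B)\le b\lambda/n$. By Doob's maximal inequality,
\[
\PROB\Big(\frac{nN_\tau^B}{b\tau}\ge x(1+\lambda)\Big)\le\PROB\Big(\max_{1\le t\le n}\frac{N_t^B}t\ge\frac{xb\lambda}n\Big)\le\frac1x .
\]
Thus $\PROB(\Gamma_k\ge2x(1+\lambda))\le2/x$ for all $x\ge1$. Integrating this tail gives the first bound.

By concavity of the minimum,
\[
\EXP H_k\le\min(1,b\lambda)\ln\big(k(k+1)\big)+\sum_{s=1}^n\min\Big(\frac{3b\lambda}n,\frac{m^2}s\Big).
\]
This is at most $\kappa b\lambda\ln(k+1)$. On the other hand, since $m^2\ge3$, the sum over $s$ is at most
\[
m^2\int_0^n\min\Big(\frac{b\lambda}n,\frac1s\Big)\dd s\le m^2\big(1+\ln b+\ln(1+\lambda)\big).
\]
By Lemma~\ref{lem:cap}~iii), we therefore also have $\EXP H_k\le\kappa k^3+\kappa m^2\CAP(\lambda)$.
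\end{proof}

\subsection{Proof of Theorem~\ref{thm:poly}}

We mix the codes of Proposition~\ref{prop:upper} over a countable family of staircase functions, in the manner of twice-universal coding \cite{Rya}. For integers $n\ge2$, $a\ge2$ and $d\ge1$, let $J=n^a$ and $L=\lceil ad\ln n\rceil$. Let $\mathcal G(n,a,d)$ be the set of functions
\[
g(j)=\begin{cases}\exp\big(-u_{\lfloor d\ln j\rfloor}/d\big)&\text{if }j\le J,\\ j^{-1-2/a}&\text{if }j>J,\end{cases}
\]
where $0\le u_0\le\dots\le u_L\le2L$ are integers. It has at most $2^{3L+1}$ elements. Extend each $Q_{n,g}$ to infinite sequences by appending independent symbols with law $(w_j)_j$, and let $Q^*$ be the normalization of the sub-probability
\[
\sum_{n,a,d}\frac{w_nw_aw_d}{|\mathcal G(n,a,d)|}\sum_{g\in\mathcal G(n,a,d)}Q_{n,g}.
\]

Let $f$ be as in the theorem. Then $f(j)=O(j^{-1-\delta})$, so we can fix $a$ such that $f(j)\le j^{-1-2/a}$ for all $j>2^a$. Given $n$ and $d$, let $g\in\mathcal G(n,a,d)$ correspond to
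\[
u_i=\min\Big(2L,\ \big\lfloor-d\ln f\big(\lceil\ee^{i/d}\rceil\big)\big\rfloor\Big).
\]
For $i=\lfloor d\ln j\rfloor$ we have $j\ee^{-1/d}\le\ee^{i/d}\le j$. Hence $g\ge f$ everywhere, and
\[
g(j)\le\max\Big(J^{-2},\ \ee^{1/d}f\big(\lceil j\ee^{-1/d}\rceil\big)\Big)\qquad\text{for }j\le J .
\]
In particular $g$ exceeds $1/2$ at no more than $\ee\,\vec\nu_f(1/(2\ee))$ points. By Lemma~\ref{lem:cap} and the monotonicity of $f$,
\[
\bS_g(n)\le\ee^{1/d}\int_0^\infty\CAP\Big(nf\big(\lceil x\ee^{-1/d}\rceil\big)\Big)\dd x+\frac nJ+n\sum_{j>J}j^{-1-2/a}\le\ee^{2/d}\,\bS_f(n)+a .
\]
The mixture gives $Q_{n,g}$ a weight of at least $w_nw_aw_d2^{-3L-1}$. So Proposition~\ref{prop:upper} yields, uniformly in $n$ and $d$,
\[
\RED(Q_n^*,\cC(f)^n)\le\bS_f(n)+O_f\big(\bS_f(n)/d+d\ln n\big).
\]
Choose $d=\lceil(\bS_f(n)/\ln n)^{1/2}\rceil$ and apply Theorem~\ref{thm:minimax}. Adaptivity follows from $\ln n=o(\bS_f(n))$.\qed

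\subsection{Proof of Theorem~\ref{thm:limits}}

\begin{proof}[Proof of i)]
As in \cite{GPM}, we put mass where the code puts very little. The additional step is to smooth this mass into a regularly varying law. Let $q_n$ be the first marginal of $Q_n$, and let $q=\sum_n2^{-n}q_n$. For $i\ge1$, choose $u_i\ge1$ such that $A_i=\Np\cap[\ee^{u_i},\ee^{u_i+1})$ satisfies $q(A_i)\le\exp(-8^i)$. Put
\[
\phi(u)=\sum_{i\ge1}4^{-i}\ee^{-|u-u_i|/i}.
\]
The function $x\mapsto\phi(\ln x)/x$ is non-increasing and integrable on $[1,\infty)$. So there is a non-increasing law $P$ with $p_j$ proportional to $\phi(\ln j)/j$. Then $f(j)=\min(1,2p_j)$ is an envelope and $P\in\cC(f)$.

For fixed $l$, as $u\to\infty$, the terms of $\phi(u)$ with $i<l$ are negligible compared with the term $i=l$. The other terms change by a factor at most $\ee^{|v|/l}$ when $u$ is shifted by $v$. Hence $\phi(u+v)/\phi(u)\to1$ for every $v$. This means that $f(\lceil\cdot\rceil)\in\RV_{-1}$, and so $\vec\nu_f(1/\cdot)\in\RV_1$.

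Finally, $P(A_i)\ge c4^{-i}$ for some $c>0$. By data processing,
\[
D(P^n,Q_n)\ge P(A_i)\ln\frac1{q_n(A_i)}-\ln2\ge P(A_i)\,(8^i-n\ln2)-\ln2,
\]
and the right-hand side tends to infinity with $i$.
\end{proof}

The envelopes in ii) and iii) are built in stages, starting from $f(1)=f(2)=1$ and $n_0=1$. At the beginning of stage $i\ge1$, the envelope is defined on some set $\{1,\dots,J\}$. We choose a length $n=n_i>n_{i-1}$, an integer $J'>J$, and positive non-increasing values of $f$ on $(J,J']$ with total mass at most
\[
\varepsilon_i=2^{-i}\min\big(f(J),1/n_{i-1}\big).
\]
Any such construction produces an envelope, and the mass added after stage $i$ is at most $1/n_i$. By Proposition~\ref{prop:upper} and Lemma~\ref{lem:cap}, whatever the later stages are,
\begin{equation}\label{eq:stage}
\RED(\cC(f)^n)\le\sum_{J<j\le J'}\CAP(nf(j))+\kappa J\ln(\ee n)\qquad\text{for }n=n_i .
\end{equation}

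\begin{proof}[Proof of ii)]
At stage $i$, fix an integer $d$ with $\ln d\ge iJ$. There are infinitely many $m$ such that $G(2^{2dm})\ge2^{-m/2}$, for otherwise $G$, being monotone, would decay polynomially. Take such an $m$, so large that $n=2^m$ exceeds $n_{i-1}$ and
\[
2m/n\le\min\big(\varepsilon_i,\ 2^{-i}G(2^{2dm})\big).
\]
Let $\omega_1,\dots,\omega_m$ be independent, with $\omega_l$ uniform on $\{ld,\dots,ld+d-1\}$. Let $P_\omega$ spread mass $1/n$ uniformly on each interval $(2^{\omega_l},2^{\omega_l+1}]$ and put the rest on the symbol $1$. Independently of $\omega$, the message visits the $l$th interval with probability $1-(1-1/n)^n\ge1/2$, and such a visit reveals $\omega_l$. Thus $I(\omega_l;X_{1:n})\ge\frac12\ln d$. By Lemma~\ref{lem:info}, we can fix a value of $\omega$ with $D(P_\omega^n,Q_n)\ge\frac m2\ln d$.

Let $J'=2^{\omega_m+1}\le2^{2dm}$. For $J<j\le J'$, set $f(j)=2^{-\omega_l}/n$, where $l$ is the smallest index with $j\le2^{\omega_l+1}$. These values are non-increasing and their sum is at most $2m/n$. As $2^{\omega_1}\ge J$, we have $P_\omega\in\cC(f)$. By \eqref{eq:stage}, $\RED(\cC(f)^n)\le\kappa Jm$. The ratio in the statement is therefore at least $i/\kappa$ at $n=n_i$.

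Stage $i$ adds mass at most $2^{-i}G(J')$, and it contributes to $\overline F(j)$ only if $j<J'$. Hence $\overline F(j)\le G(j)$ for all $j\ge2$.
\end{proof}

\begin{proof}[Proof of iii)]
At stage $i$, let $m\ge i$ be a large integer, $n=m^9$ and $s=m\lceil\ln m\rceil^2$. By Lemma~\ref{lem:cap}, we can choose $m^4=a_0<a_1<\dots<a_{2m}$ with $\CAP(a_{r+1})-\CAP(a_r)=1/m$. Parts iii) and i) of that lemma give
\begin{equation}\label{eq:levels}
a_{2m}\le\kappa m^4,\qquad a_{r+1}-a_r\ge\frac{a_r}{m\CAP(a_r)}\ge\frac{m^3}{\kappa\ln m}.
\end{equation}
Let $J'=J+ms$, and cut $(J,J']$ into $m$ groups of $s$ consecutive symbols, numbered $m,m-1,\dots,1$ from left to right. For $\omega\in\{0,1\}^m$, define $f_\omega$ on group $l$ as $a_{2l-2}/n$ if $\omega_l=0$ and as $a_{2l}/n$ if $\omega_l=1$. Each $f_\omega$ is non-increasing and bounded by $\kappa m^{-5}$. So for large $m$, its mass is at most $\varepsilon_i$ and $f_\omega(j)\le j^{-2}$ on $(J,J']$. Put
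\[
S(\omega)=\sum_{J<j\le J'}\CAP(nf_\omega(j))\le\kappa m^2(\ln m)^3 .
\]

Draw $\omega$ uniformly. Given $\omega$, draw the $\mu_j\in[0,nf_\omega(j)]$, $J<j\le J'$, independently from capacity-achieving laws. Let $p_j=\mu_j/n$, and put the remaining mass on the symbol $1$. Apply Proposition~\ref{prop:lower}, with $\theta_l$ made of $\omega_l$ and of the $\mu_j$ of group $l$. If $Y^l$ denotes the Poisson counts of that group, the chain rule gives
\begin{equation}\label{eq:chain}
\EXP D(P^n,Q_n)\ge\sum_{l=1}^mI(\theta_l;Y^l)=\sum_{l=1}^mI(\omega_l;Y^l)+\EXP S(\omega).
\end{equation}

We now show that $\omega_l$ can be recovered from $Y^l$. Let $\eta$ be the mass that the capacity-achieving law on $[0,a_{2l}]$ gives to $(a_{2l-1},a_{2l}]$. Conditioning on whether the input falls in this interval,
\[
\CAP(a_{2l})\le h(\eta)+(1-\eta)\CAP(a_{2l-1})+\eta\CAP(a_{2l}).
\]
Hence $h(\eta)\ge(1-\eta)/m$. This forces $\eta\ge1/(\kappa m\ln m)$, so $s\eta\to\infty$. Thus, if $\omega_l=1$, some $\mu_j$ of group $l$ exceeds $a_{2l-1}$ with probability tending to $1$. If $\omega_l=0$, none exceeds $a_{2l-2}$. By Chebyshev's inequality and \eqref{eq:levels}, the probability that $|Y_j-\mu_j|\ge(a_{2l-1}-a_{2l-2})/2$ for some $j$ in the group is at most $\kappa s(\ln m)^2/m^2$, which tends to $0$. Comparing the largest count of the group with $(a_{2l-2}+a_{2l-1})/2$ therefore recovers $\omega_l$, with an error probability tending to $0$ uniformly in $l$. By Fano's inequality, $I(\omega_l;Y^l)\ge1/2$ for all $l$ once $m$ is large.

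By \eqref{eq:chain}, some realization of $(\omega,P)$ satisfies $D(P^n,Q_n)\ge S(\omega)+m/2$. Extend $f$ by this $f_\omega$, so that $P\in\cC(f)$. For large $m$, \eqref{eq:stage} gives $\RED(\cC(f)^n)\le S(\omega)+m/4$. At $n=n_i$ the excess redundancy is thus at least $m/4$, while the minimax redundancy is at most $\kappa m^2(\ln m)^3$. Since $m\to\infty$ with $i$, the claim follows.
\end{proof}

\appendices

\section{Regular variation}\label{app:rv}

A measurable, eventually positive function $V$ belongs to $\RV_\alpha$ if $V(tx)/V(t)\to x^\alpha$ as $t\to\infty$, for every $x>0$. We use the following facts from \cite[Section 1.5]{BGT}. If $V\in\RV_\alpha$ and $\delta>0$, there is $t_0\ge1$ such that Potter's bound holds:
\begin{equation}\label{eq:potter}
\frac{V(t)}{V(s)}\le2\max\Big((t/s)^{\alpha+\delta},(t/s)^{\alpha-\delta}\Big)\qquad\text{for all }s,t\ge t_0 .
\end{equation}
In particular $V(t)=t^{\alpha+o(1)}$. If $V$ is non-decreasing and $\alpha>0$, its generalized inverse belongs to $\RV_{1/\alpha}$.

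\section{Mutual information}\label{app:info}

The following facts are standard \cite{CT}.

\begin{lem}\label{lem:info}
\begin{enumerate}[i)]
\item If $Z$ has law $P_\theta$ given $\theta$, then $\EXP D(P_\theta,Q)\ge I(\theta;Z)$ for every law $Q$.
\item If $\theta_1,\dots,\theta_m$ are independent, then $I(\theta_{1:m};Z)\ge\sum_lI(\theta_l;Z)$.
\item If $Z_1,Z_2,\dots$ are discrete, have finite entropy and are i.i.d.\ given $\theta$, then $t\mapsto I(\theta;Z_{1:t})$ is concave on $\N$ and vanishes at $0$.
\end{enumerate}
\end{lem}

\begin{proof}
In i), the two sides differ by the divergence from the marginal law of $Z$ to $Q$. In ii), use the chain rule and $I(\theta_l;Z\mid\theta_{1:l-1})=I(\theta_l;Z,\theta_{1:l-1})\ge I(\theta_l;Z)$. In iii), the increments $H(Z_{t+1}\mid Z_{1:t})-H(Z_1\mid\theta)$ are non-increasing by stationarity.
\end{proof}

\end{document}
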